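# Absorption and mode stability of black holes in Lorentz-violating gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has suggested that a scalar field with quartic dispersion is strongly amplified by a static Einstein-Aether black hole, and that the black hole may therefore be unstable. We study the same equation analytically. Causality requires two boundary conditions at the universal horizon, where only one had been imposed. With both in force, we prove that a sufficiently large black hole absorbs at every frequency and has no growing modes. This holds for all multipoles up to any fixed multiple of the Lorentz-violating scale. We also obtain explicit results at finite coupling. In the range where a dipole reflection amplitude close to 7 was reported, the amplitude is below $\sqrt{3/2}$ and the dipole is mode stable. Spherical waves are absorbed and mode stable for every coupling.

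## I. Introduction

A black hole can give up energy when states of negative Killing energy exist in a region that communicates with infinity [1,2]. In General Relativity this requires rotation or charge. Lorentz violation offers another route: superluminal fields can leave the Killing horizon, and only an inner *universal horizon* (UH) confines them [3,4]. The shell between the two horizons then resembles an ergoregion.

Oshita, Afshordi and Mukohyama [5] found amplification in time evolutions of a Lifshitz scalar on such a background, and Rubio et al. [6] saw short wavelengths accumulate between the horizons. Herrero-Valea and Simon-Felix [7] then treated the dispersion relation $\omega^2=k^2+\epsilon k^4$ in the frequency domain. They reported superradiance for $l>0$, with a reflection amplitude $|R|\sim7$ at $l=1$ and $\epsilon\sim r_0^2/10$, where $r_0$ is the Schwarzschild radius. They conjectured that the space-time is unstable and that large black holes are only metastable.

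All of this evidence is numerical. Flux conservation cannot settle the question, because a dispersive field has transmitted channels of both signs of the norm [8]. Here we control the competition between these channels in the model of [7], for a single wave sent in from infinity. We combine multiplier identities, in the spirit of those used for the wave equation on Schwarzschild [9,10], with a WKB analysis on complex paths.

Sections II and III introduce the geometry, the field and the boundary conditions. Section IV contains the proofs. We collect and discuss the results in section V and conclude in section VI. Two appendices give the coefficients and elementary inequalities that we use.

## II. Black holes in Einstein-Aether gravity

We use the exact solution of [4] adopted in [7], in units where $r_0=2$. In the time $\tau$ of the preferred foliation, the metric and aether are

$$ds^2=N^2d\tau^2-\Big(\frac{dr}{N}+Vd\tau\Big)^2-r^2dS^2,\qquad U_\mu dx^\mu=Nd\tau. \tag{1}$$

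Here and below

$$y=r-1,\qquad V=\frac1r,\qquad N=1-V=\frac yr,\qquad b=\frac{r^2}{y}.$$

The UH lies at $y=0$ and the Killing horizon at $y=1$. A prime denotes $d/dy$, and $\theta=y\,d/dy$.

## III. The covariant Lifshitz field

The scalar is a test field with action

$$S=\frac12\int d^4x\sqrt{|g|}\,\big[\partial_\mu\phi\,\partial^\mu\phi-\epsilon(\Delta\phi)^2\big],\qquad \Delta=\nabla_\mu(U^\mu U^\nu-g^{\mu\nu})\nabla_\nu,$$

and $\epsilon>0$. This operator ordering is that of Michel and Parentani [11]. It reproduces the $\epsilon$-dependent coefficients of the radial equation listed in the appendix of [7].

For $\phi=e^{-i\Omega\tau}Y_{lm}u(y)$ and $L=l(l+1)$, the field equation becomes

$$D^2u+Au+\epsilon AV^2Au=0,\qquad D=\partial_y+i\Omega b,\qquad A=L-\theta(\theta+1). \tag{2}$$

We allow any real $L\ge0$. For real $\Omega$, the inward flux

$$J={\rm Im}\big[\bar uDu-y^2\bar uu'-\epsilon y^2(\bar uv'-\bar u'v)\big],\qquad v=V^2Au, \tag{3}$$

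is independent of $y$. We write $J(u_1,u_2)$ for the associated Hermitian form.

### A. Asymptotic modes

Both ends of the domain are irregular singular points of rank one. By the classical theory [12], formal solutions are asymptotic to true ones in sectors of opening less than $\pi$. The expansions can be differentiated, and are locally uniform in parameters as long as distinct exponents stay distinct.

At infinity the solutions behave as $e^{-ik_-y}$, $e^{ik_-y}$, $e^{k_+y}$ and $e^{-k_+y}$ times powers of $y$, where

$$k_\pm^2=\frac{\sqrt{1+4\epsilon\Omega^2}\pm1}{2\epsilon}.$$

We call their coefficients $I,R,C_+,C_-$ and normalize the first two modes to unit flux. For $\Omega>0$ we have $k_-<\Omega$.

At the UH there are two *soft* and two *hard* solutions,

$$u_{\rm soft}=y^{-i\Omega}e^{-i\Omega(2y+y^2/2)}\big(B_1+B_2y+O(y^2)\big),$$

$$u_\pm=\epsilon^{1/4}y^{1+i\Omega}e^{\pm is/\sqrt\epsilon}\big(1+O(y)\big),\qquad s=\log y-\frac1y. \tag{4}$$

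Let $H_\pm$ be the coefficients of $u_\pm$, and put $T_\pm=(B_1\mp iB_2)/2$. For $\Omega>0$ and $C_+=0$, evaluating (3) at both ends gives

$$J=|I|^2-|R|^2=|T_+|^2-|T_-|^2-|H_+|^2+|H_-|^2. \tag{5}$$

### B. Which boundary conditions?

The norm density is $b\,{\rm Im}(\bar uDu)$. It is positive for $u_+$ and negative for $u_-$. By (5), therefore, *both* hard modes travel away from the UH, as was found from the characteristics in [11]. They are incoming data of the scattering problem.

The initial value problem leads to the same conclusion. A retarded solution is built from the solutions that have finite energy when ${\rm Im}\,\Omega>0$. For either hard mode $|Du|\sim y^{-1-{\rm Im}\,\Omega}$, which is not square integrable. The soft modes and the tail $e^{-k_+y}$ have finite energy. The causal conditions are thus

$$H_+=H_-=C_+=0. \tag{6}$$

Reference [7] imposed $C_-=0$ in place of $H_-=0$.

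The three conditions (6) always leave a nonzero solution. We call it a *mode* if also $I=0$. *Mode stability* means that there is no mode with ${\rm Im}\,\Omega\ge0$ and $\Omega\ne0$. At a real frequency without a mode, there is exactly one solution with $I=1$, and it obeys

$$|R|^2=1-|T_+|^2+|T_-|^2.$$

Superradiance is still kinematically allowed. It occurs if $|T_-|>|T_+|$.

## IV. Scattering in the frequency domain

### A. A positive identity

Let $Mu=wu'+hu$, where $w$ and $h$ are real, $w=y+O(y^2)$ and $h(0)=0$. At infinity we take $w\to-\beta$ and $h=O(1/y)$. Multiply (2) by $\overline{Mu}$, take the real part and integrate by parts. For $\Omega>0$ and $u$ obeying (6),

$$\Omega J+\beta k_-\big(|I|^2+|R|^2\big)=\mathcal B\equiv\mathcal B_0+\epsilon\mathcal B_4. \tag{7}$$

The quadratic forms $\mathcal B_0$ and $\mathcal B_4$ are given in appendix A. The flux appears because the only boundary term that survives at the UH is

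$$\tfrac12w\big(|u'|^2-\Omega^2b^2|u|^2\big)\to-\Omega\,{\rm Im}(\bar B_1B_2)=-\Omega J.$$

The term proportional to $\beta$ is the momentum flux of the two plane waves at infinity.

We first choose $w=y/r^3$ and $h=0$, so that $\beta=0$. Then

$$\begin{aligned}\mathcal B=\int_0^\infty dy\,\Big\{&\frac12\Big|\frac{1-y}{r^2}u'+\frac{i\Omega}{y}u\Big|^2+\frac{2y^3}{r^4}|u'|^2-W|u|^2\\&+\epsilon\,\frac{1+8y}{2}\Big|\Big(\frac{y^2u'}{r^3}\Big)'\Big|^2+\epsilon L\frac{y^2(1+2y)}{r^6}|u'|^2\Big\},\end{aligned} \tag{8}$$

where

$$W=L\frac{2y-1}{2r^4}+\epsilon L\frac{y\,[5y-4(1-y)^2]}{r^8}+\epsilon L^2\frac{4y-1}{2r^6}.$$

Minimizing over $u'$ shows that the first two terms are at least

$$\frac{2y\,|\Omega u|^2}{(1-y)^2+4y^3}.$$

For $y\le1/4$ we have $W\le0$. For $y\ge1/4$ the last expression exceeds $|\Omega u|^2/(2r^2)$, while

$$\frac{2y-1}{r^2}\le\frac13,\qquad\frac{10y^2}{r^6}<\frac14,\qquad\frac{4y-1}{r^4}<\frac14.$$

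Hence $\mathcal B>0$, and with it $J>0$, whenever

$$|\Omega|^2\ge\frac L3+\frac\epsilon4L(L+1). \tag{9}$$

For $l=0$ this covers all frequencies.

The same multiplier controls growing modes. Let $\phi(\tau,y)$ be the radial field and $\varpi=b\,\partial_\tau\phi-\phi'$. Subtracting ${\rm Re}\int V\bar\varpi\phi'dy$ from the Killing energy gives

$$E=\frac12\int dy\,\Big[|\varpi|^2+2N\,{\rm Re}(\bar\varpi\phi')+y^2|\phi'|^2+L|\phi|^2+\epsilon V^2|A\phi|^2\Big].$$

This is non-negative because $N\le y$. The horizon fluxes of the two pieces cancel, and the same integrations by parts yield $dE/d\tau=-\mathcal B$, with $i\Omega u$ replaced by $-\partial_\tau\phi$. A growing mode therefore obeys $2E\,{\rm Im}\,\Omega+\mathcal B=0$. This is impossible in the range (9).

### B. The dipole at finite coupling

For $L=2$ we take

$$w=NV^2-\tfrac15N^3,\qquad h=-\tfrac14NV^3-\tfrac15N^3V, \tag{10}$$

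so that $\beta=1/5$. Appendix B shows that $\mathcal B>0$ for all real $\Omega$ when $\epsilon\le1/2$. Inserting $J=|I|^2-|R|^2$ in (7) excludes real modes and gives

$$\Big|\frac RI\Big|^2<\frac{5\Omega+k_-}{5\Omega-k_-}<\frac32. \tag{11}$$

### C. The evanescent solution

To determine the sign of $J$ below the threshold (9), we use the solution $u_e$ that decays as $e^{-k_+y}$. Decaying solutions play a similar role in computations of dispersive Hawking radiation [13,14]. In this subsection and the next two, $H_\pm$ are the hard coefficients of $u_e$.

**Criterion.** *If $|H_-|>|H_+|$, then every nonzero solution obeying (6) has $J>0$.*

Let $u$ be such a solution, and let $u_s$ be the soft part of $u_e$. Evaluation at infinity gives $J(u_e,u_e)=J(u_e,u)=0$. Evaluation at the UH turns these equalities into

$$J(u_s,u_s)=|H_+|^2-|H_-|^2<0,\qquad J(u_s,u)=0.$$

On the soft plane $J$ has signature $(1,1)$. A nonzero vector orthogonal to a negative one is then positive, which proves the criterion.

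We now verify its hypothesis for small $\epsilon$. Set

$$\delta=\sqrt\epsilon,\qquad\sigma=\delta\Omega,\qquad\ell=\delta\sqrt L\le\ell_0,$$

where $\ell_0$ is arbitrary but fixed. By (9), only a bounded range of $\sigma$ remains to be treated.

Let $\xi=\log y$. The WKB exponents of (2), defined by $u\sim\exp(\delta^{-1}\!\int z\,d\xi)$, are the roots of

$$\frac{(z+i\sigma r^2)^2}{y^2}+(\ell^2-z^2)+\frac{(\ell^2-z^2)^2}{r^2}=0. \tag{12}$$

To control the endpoints we use the tortoise coordinate $dx=b\,d\xi$ of [7]. The vector $Y=(u,\delta u_x,\delta^2u_{xx},\delta^3u_{xxx})$ obeys

$$\frac{dY}{dx}=\big(\delta^{-1}\mathcal K+NV\mathcal G\big)Y.$$

The matrices are polynomial in $N$ and in the parameters. The eigenvalues $\zeta=z/b$ of $\mathcal K$ solve

$$q^2+N^2q+(V\zeta+i\sigma N)^2=0,\qquad q=\ell^2N^2V^2-\zeta^2.$$

At the UH they are $0,0,\pm i$, and the nonzero ones expand as $\pm iV+i\sigma N+O(N^2)$.

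Consider a piecewise smooth path in $|\arg y|\le\pi/8$ that reaches $y=0$ along a non-real ray. Following the idea of progressive paths [15], we call it *admissible* for a root $z_*$ if, for some $c>0$,

$${\rm Re}\,[(z_*-z_j)\,d\xi]\ge c\,|dx| \tag{13}$$

for each of the other three roots. A path above the real axis ends on the exponent of $u_-$, and a path below it on that of $u_+$. For a point $y_1$ on the path, define

$$\Phi_\pm=\lim_{y\to0}\Big[\int_{y_1}^yz_*\,d\xi\mp is(y)-i\sigma\log y\Big].$$

**Lemma.** *As $\delta\to0$ the following estimates hold, uniformly under small changes of $\ell$ and small complex changes of $\sigma$.*

*(a) If the path comes from infinity along the real axis and $u_e(y_1)=1$, then $\log(\epsilon^{1/4}H_\pm)=\Phi_\pm/\delta+O(1)$. The remainder is analytic in $\sigma$.*

*(b) If the path starts at $y_1$, the corresponding hard coefficient of any solution has modulus at most $C\epsilon^{-1/4}\|Y(y_1)\|\,e^{{\rm Re}\,\Phi_\pm/\delta}$.*

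*Proof.* Split off the simple eigenvalue $\zeta_*$ by a smooth change of basis $\mathcal T(N)$, and write $Y=f\,\mathcal T\,(1,\rho)^{\mathsf T}$ with $\rho\in\mathbb C^3$. Since $dN/dx=N^2V^2$, all couplings remain $O(|NV|)$.

Let $t$ be arc length in $x$. By (13), the leading matrix in the equation for $\rho$ has spectrum in ${\rm Re}\le-c/\delta$. In its Lyapunov norm, and while $\rho$ is bounded,

$$\frac{d|\rho|}{dt}\le-\frac{c'}{\delta}|\rho|+C|NV|.$$

The logarithmic derivative of $NV$ is bounded. Data with $|\rho|\le1$ therefore satisfy $|\rho|\le C(e^{-c't/\delta}+\delta|NV|)$. The remaining equation is

$$d\log f=\delta^{-1}z_*\,d\xi+\big(\gamma(N)+O(|\rho|)\big)d\xi,$$

with $\gamma$ uniformly smooth. Comparison with (4) forces $\gamma(0)=1$. The terms $\gamma-1$ and $O(|\rho|)$ have uniformly bounded integrals from $y_1$ to $0$.

Linearity now gives (b). For (a), start with $\rho=0$ at points tending to infinity. The flow of $\rho$ is contracting, so the normalized solutions converge, analytically in $\sigma$, to the one that decays fastest at infinity. That solution is $u_e$. ∎

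### D. Low frequencies

At $\sigma=0$ the roots of (12) are $\frac12(\pm\sqrt{X_+}\pm\sqrt{X_-})$, where

$$X_\pm=\big(\sqrt{r^2+\ell^2}\pm\ell\big)^2-\frac{r^2}{y^2}.$$

The evanescent root is $z_*=-\frac12(\sqrt{X_+}+\sqrt{X_-})$. Its differences from the other roots are $-\sqrt{X_+}$, $-\sqrt{X_-}$ and their sum.

On the real axis both $X_\pm$ increase from $-\infty$ to $\infty$. For $0<\arg y\le\pi/8$ both have positive imaginary part. Indeed, the two numbers $\sqrt{r^2+\ell^2}\pm\ell$ have product $r^2$ and arguments in $(0,2\arg r)$, and ${\rm Im}(-r^2/y^2)>0$. Thus $\sqrt{X_\pm}$ lie in the open first quadrant.

Follow the real axis inward to a point $y_1$ where $X_->0$. Continue with $|y|$ decreasing and $\arg y$ increasing to $\pi/8$, and finish along that ray. This path satisfies (13), including at both ends. So does its mirror image.

Differentiating (12) at $\sigma=0$ gives

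$$\partial_\sigma z_*=-\frac{ir^4}{y^2\sqrt{X_+}\sqrt{X_-}}.$$

When the contour is lowered onto the real axis, only the interval with $X_-<0<X_+$ contributes a real part:

$${\rm Re}\,\partial_\sigma\Phi_-=-{\rm Re}\,\partial_\sigma\Phi_+=c(\ell)\equiv\int_{X_-<0<X_+}\frac{r^4\,dy}{y^3\sqrt{-X_+X_-}}. \tag{14}$$

At $\ell=0$ the interval shrinks to a pole at $y=1$, whose half residue gives $c(0)=2\pi$. The contour representation is continuous in $\ell$, so $c(\ell)$ has a positive minimum on $[0,\ell_0]$.

By part (a) of the Lemma, $\log(H_-/H_+)-(\Phi_--\Phi_+)/\delta$ is analytic and uniformly bounded in a fixed disc around $\sigma=0$. Its real part vanishes at the center, where $u_e$ is real. Cauchy's estimate then makes this real part $O(\sigma)$. For $\sigma>0$ we obtain

$$\log\Big|\frac{H_-}{H_+}\Big|=2c(\ell)\,\Omega\,\big[1+O(\sigma)+O(\delta)\big]. \tag{15}$$

The criterion therefore holds for small $\delta$ and all $0<\sigma\le\sigma_1$, with $\sigma_1$ independent of $\delta$. Since the error in (15) is relative, arbitrarily small frequencies are included.

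### E. Intermediate frequencies

The remaining values of $(\sigma,\ell)$ form a compact set with $\sigma\ge\sigma_1$. It is enough to treat a neighborhood of each point.

*Roots on the real axis.* With $z=i\mu$, the real roots of (12) solve

$$\mu+\sigma r^2=\pm G,\qquad G=\sqrt{y^2(\ell^2+\mu^2)+N^2(\ell^2+\mu^2)^2}.$$

The function $G$ is even and strictly convex in $\mu$, and it increases with $y$. The lower sign has solutions exactly when

$$\sigma\le r^{-2}\max_\mu(|\mu|-G).$$

The right side diverges at $y=0$, has negative derivative while it is positive, and is non-positive for $y\ge1$. There is thus a single, simple turning point $y_t<1$. Below it we have four real roots $\mu_1<\mu_2<\mu_3<\mu_4$, of which the first two belong to the lower sign.

Near $y_t$ the roots $\mu_3,\mu_4$ stay real and simple. The other two exponents are $i\mu_0\mp\sqrt{\mathcal D}$, where $\mu_0<\mu_3$ and $\mathcal D$ are real analytic, $\mathcal D(y_t)=0$ and $\mathcal D'(y_t)>0$.

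For $y>y_t$ at most two roots $\mu$ are real. If none is, the quartic factors over the reals as $(\mu^2-2p\mu+q_1)(\mu^2+2p\mu+q_2)$, because it has no cubic term. Its linear coefficient $2p(q_1-q_2)$ is nonzero, so the two pairs have different imaginary parts. In all cases a single root $z_*$ has the most negative real part. It joins the exponent of $u_e$ to $i\mu_0-\sqrt{\mathcal D}$.

Fix $y_1$ slightly above $y_t$, and put $\Gamma={\rm Re}\int_{y_1}^{y_t}z_*\,d\xi$.

*The coefficient $H_-$.* Take the path $\xi=t+i\eta g(t)$, with $t$ decreasing. Here $g=0$ for $t\ge\log y_1$, then $g=e^{\kappa(\log y_1-t)}-1$ down to a very negative $t_a$, and $g$ is constant beyond. We choose $\kappa$ large and then $\eta$ small.

For two real analytic functions $\mu_i<\mu_j$,

$${\rm Re}\,[i(\mu_i-\mu_j)\,d\xi]=\eta\,d\big[g\,(\mu_j-\mu_i)\big]+O(\eta^2)|dx|. \tag{16}$$

We check (13) in three regions.

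- Above a neighborhood of $y_t$, the strict dominance on the real axis persists.
- Near $y_t$, $\sqrt{\mathcal D}$ lies in the first quadrant, so ${\rm Re}(-\sqrt{\mathcal D}\,d\xi)>0$. Combined with (16) for $\mu_0<\mu_3,\mu_4$, this gives dominance.
- Below $y_t$, $z_*=i\mu_1$ and (16) is positive. Down to $t_a$ this holds because $\kappa$ is large. Beyond $t_a$ it holds because $\mu_j-\mu_1$ grows as $1/y$.

Part (a) of the Lemma applies. Deforming the integral to the real axis gives

$$\delta\log|H_-|=\Gamma+o(1). \tag{17}$$

*The coefficient $H_+$.* Now take $\xi=t-i\eta\tilde g(t)$. Let $\tilde g$ rise from $0$ at $y_1$ to $1$, and equal $1$ on the window $|t-\log y_t|\le d$. Beyond the window it grows exponentially and then becomes constant, as before. Call $\xi_2$ the inner end of the window.

On a compact path, the growth of $\delta\log\|Y\|$ is at most $\int\max_j{\rm Re}(z_jd\xi)+o(1)$. This follows by freezing $\mathcal K$ on short segments and using an adapted norm on each.

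Before the window the maximum is attained by $z_*$. Inside it the maximum exceeds ${\rm Re}(z_*d\xi)$ by at most $C\eta|dt|$, since ${\rm Re}\sqrt{\mathcal D}\ge0$. The constant $C$ does not depend on $d$. On this side of the axis $z_*$ continues to $i\mu_2$, so

$$\delta\log\|Y(\xi_2)\|\le\Gamma+\eta\mu_2+2Cd\eta+O(\eta^2)+o(1).$$

By (16), the rest of the path is admissible for $i\mu_4$. Measured from $\xi_2$, it has ${\rm Re}\,\Phi_+=-\eta\mu_4+O(\eta^2)$. Part (b) gives

$$\delta\log|H_+|\le\Gamma-\eta(\mu_4-\mu_2-2Cd)+O(\eta^2)+o(1), \tag{18}$$

with the roots evaluated at ${\rm Re}\,\xi_2$.

The gap $\mu_4-\mu_2$ stays positive as $d\to0$. Choosing $d$ small and then $\eta$ small makes (18) strictly smaller than (17). With the paths fixed, this inequality persists for nearby $(\sigma,\ell)$.

Together with (9) and (15), compactness now gives $J>0$ for all $\Omega>0$ and all $\ell\le\ell_0$, once $\epsilon$ is below some $\epsilon_0(\ell_0)$. We may take $\epsilon_0\le1/2$.

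### F. Growing modes

We pass from real to complex frequencies by deforming the parameters, as is customary for Kerr [16].

For ${\rm Im}\,\Omega>0$, modes are zeros of the Wronskian between the soft plane and the plane of solutions decaying at infinity. Both planes are analytic in $\Omega$. They are also continuous in $(\Omega,L,\epsilon)$ up to real $\Omega\ne0$. By Rouché's theorem, a growing mode can appear along a path in $(L,\epsilon)$ only from infinity, through the real axis, or from $\Omega=0$. Section IV A excludes the first possibility.

To exclude the last, suppose that there are modes with $\Omega_n\to0$, while $L_n$ converges and $\epsilon_n\to\epsilon\in(0,1/2]$. By the symmetry $\Omega\to-\bar\Omega$ we may assume ${\rm Re}\,\Omega_n\ge0$. Normalized by $|B_1|^2+|B_2|^2=1$, a subsequence converges locally to a nonzero static soft solution.

Each mode decays exponentially along the ray $y=te^{i\pi/8}$. Put $\psi=ru$, multiply (2) by $\bar\psi/r$, and integrate over $t\ge t_1$. Up to boundary terms at $t_1$, which stay bounded, the leading integrand is

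$$-i\epsilon|\psi_{tt}|^2+e^{-i\pi/4}\Big(|\psi_t|^2+\frac L{t^2}|\psi|^2\Big)-\Omega_n^2|\psi|^2.$$

Its three phases lie in a sector of opening at most $3\pi/4$, so the terms cannot cancel. The other terms are bounded by

$$\frac C{t_1}\big(|\psi_{tt}|^2+|\psi_t|^2+|\Omega_n\psi|^2+t^{-2}|\psi|^2\big).$$

For large $t_1$ they are absorbed using Hardy's inequality. Thus $\int|\psi_t|^2dt$ is bounded uniformly in $n$, and is finite for the limit.

Static solutions behave at infinity as $y^l$, $y^{-l-1}$, or $e^{\pm y/\sqrt\epsilon}$ times a power. The limit must therefore be $O(y^{-l-1})$. Appendix A shows that no such soft solution exists.

Mode stability consequently propagates along any path with $\epsilon\le1/2$ that has no real modes. We start at $L=0$, which is stable by (9), and increase $L$ at fixed $\epsilon<\epsilon_0$. For the dipole we then increase $\epsilon$ to $1/2$ at $L=2$, using section IV B.

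## V. Results and discussion

Restoring $r_0$, we have proved the following.

**Theorem.** *Impose the causal conditions (6) on equation (2). In each case below, the scattering solution with $I=1$ exists and is unique.*

1. *For every $K>0$ there is $e_0>0$ with the following property. If $\epsilon<e_0r_0^2$ and $l(l+1)\le Kr_0^2/\epsilon$, then $|R|<1$ for all $\Omega>0$, and the multipole is mode stable.*
2. *If $l=1$ and $\epsilon\le r_0^2/8$, then $|R|^2<3/2$ for all $\Omega>0$, and the dipole is mode stable.*
3. *For every $\epsilon>0$ and every $l$, there is neither amplification nor a mode with ${\rm Im}\,\Omega\ge0$ at nonzero frequencies satisfying*
$$r_0^2|\Omega|^2\ge\frac43L+\frac{4\epsilon}{r_0^2}L(L+1).$$
*In particular, $l=0$ is absorbed at all frequencies and is mode stable.*

The first statement covers every angular momentum that an effective theory with cutoff $\epsilon^{-1/2}$ can resolve at the horizon. Within that range a large black hole has no growing mode at all, however slow. The metastability proposed in [7] therefore has no counterpart in the linear spectrum.

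The second statement contains the point where $|R|\sim7$ was reported, and the discrepancy has a simple origin. A solution with $C_\pm=H_+=0$ equals the causal one plus a multiple of the solution fed by $u_-$. The multiple is tuned to cancel the evanescent tail. Its outgoing amplitude thus includes the response to a second incident wave, of negative energy, emerging from the UH. It is not the reflectivity of the black hole.

Equation (15) explains why negative-energy states do not suffice for amplification. At fixed $l$ and $\Omega$ it gives $|H_+/H_-|^2\to e^{-4\pi r_0\Omega}$ as $\epsilon\to0$. This is the Boltzmann factor of the Killing horizon, known from two-dimensional dispersive models [11,13,14]. Sections IV C–E show that the ratio stays below one uniformly in frequency and angular momentum up to the threshold (9), and that this forces absorption.

The results have definite limits. We have not computed $e_0$, and the first statement does not reach $l\to\infty$ at fixed $\epsilon$. At finite coupling, a modest dipole amplification is not excluded, and $l\ge2$ is controlled only above (9). The equations evolved in [5,6] are not covered either. They contain sixth-order terms and order the derivatives differently, so (3) is not their flux.

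## VI. Conclusions

We have revisited the scattering of a Lifshitz scalar by a static Einstein-Aether black hole. Once both hard modes are recognized as incoming, large black holes absorb and are mode stable in all multipoles up to any fixed multiple of the cutoff. The large dipole amplification and the associated linear instability are also absent at the coupling for which they were proposed.

Our analysis concerns a test field, and leaves open the stability of the UH under gravitational perturbations [3]. It would be interesting to know whether $|R|<1$ for every $l$ and $\epsilon$. The criterion of section IV C is exact, so this question can be approached through a single solution of the radial equation.

## Appendix A: Coefficients of the identity

The two-derivative part of (7) is

$$\mathcal B_0=\int dy\Big[s_2|u'|^2+s_1{\rm Re}(\overline{i\Omega u}\,u')+s_0|\Omega u|^2+(1-y^2)h'\,{\rm Re}(\bar uu')+L\big(\tfrac12w'-h\big)|u|^2\Big],$$

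where

$$s_2=(1-y^2)\big(\tfrac12w'+h\big)+yw,\qquad s_1=2bh-b'w,\qquad s_0=b^2h-\tfrac12(b^2w)'.$$

The quartic part comes from $-{\rm Re}\int V^2\overline{Au}\,AMu\,dy$. Put $n=w/y$ and commute $A$ with $M$. Since $dN=V^2dy$,

$$\mathcal B_4=\int_0^1dN\Big[a|Au|^2+{\rm Re}\,\overline{Au}\,(a_1\theta u+a_0u)\Big],$$

with

$$a=\tfrac12\big[(1-2N)n-3\theta n\big]-h,\qquad a_1=\theta^2n-\theta n+2\theta h,\qquad a_0=\theta^2h+\theta h+2L\theta n.$$

Let a dot denote $d/dN$, and set $c_1=a_1-6Na$ and $c_0=a_0+2La$. A further integration by parts gives

$$\mathcal B_4=\int_0^1dN\Big[a\big|(\theta^2+\theta-3N\theta)u\big|^2+\sigma_4|\dot u|^2+\pi_4|u|^2\Big], \tag{A1}$$

where

$$\sigma_4=c_0N^2V^2-9aN^4V^2+\frac{N^4}{2}\frac{d}{dN}\Big(\frac{c_1V^3}{N}\Big),$$

$$\pi_4=L^2a+La_0-\frac12\frac d{dN}\Big[La_1NV+N^2\frac{d(c_0V^2)}{dN}\Big].$$

For $n=V^3$ and $h=0$ these formulas give (8).

**Static solutions.** Let $u$ be a soft solution with $\Omega=0$ that is $O(y^{-l-1})$ at infinity. Choose $w=y$ and $h=-N/2$. All boundary terms vanish, so $\mathcal B=0$.

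Here $a=V/2$, $a_1=-NV$ and $a_0=-NV^2$. For $\epsilon\le1/2$ we have $\epsilon N^2V^3<1/50$, and completing the square in $Au$ gives

$$\epsilon\mathcal B_4\ge-\frac1{50}\int\big(y^2|u'|^2+|u|^2\big)dy.$$

Add $\frac14\int(y|u|^2)'dy=0$ and drop the non-negative term proportional to $L$ in $\mathcal B_0$. We find

$$0\ge\int dy\Big[\Big(s_2-\frac{y^2}{50}\Big)|u'|^2+Q\,{\rm Re}(\bar uu')+\frac{23}{100}|u|^2\Big],$$

with $s_2=\frac12(1-y)+y^2$ and $Q=\frac y2+\frac{y-1}{2r}$.

Now $s_2\ge\max(\frac7{16},\frac78y^2)$ and $|Q|\le\max(\frac12,\frac34y)$. Hence $Q^2\le\frac9{14}s_2$ and $y^2/50<s_2/40$. Since $4\cdot\frac{39}{40}\cdot\frac{23}{100}>\frac9{14}$, the integrand is positive definite and $u=0$.

## Appendix B: Positivity for the dipole

For the multiplier (10) and $L=2$,

$$s_2=\frac{10-65N+139N^2-82N^3}{20},\quad s_1=\frac{10-45N+58N^2-25N^3}{10N},\quad s_0=\frac{10-25N+17N^2}{20N^2}.$$

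Both $s_0$ and

$$4s_2s_0-s_1^2=\frac{NV}{100}\,(320-881N+625N^2)$$

are positive, because the two quadratics have negative discriminant. Put $f=|u|$ and use $|u'|^2=f'^2+[{\rm Im}(\bar uu')]^2/f^2$. For real $\Omega$, the first three terms of $\mathcal B_0$ are then at least $s_2f'^2$.

The coefficients in (A1) are

$$a=\tfrac14V^2(2+13NV),\qquad\sigma_4=\tfrac1{20}N^2V^3P_1,\qquad\pi_4=\tfrac1{10}VP_2,$$

$$P_1=40-30N+59N^2-416N^3+687N^4-324N^5,$$

$$P_2=20-55N-452N^2+2552N^3-7140N^4+11859N^5-10032N^6+3240N^7.$$

We have $P_1>0$, since

$$r^5P_1=40+170y+y^2(339-19y+112y^2)+16y^5.$$

Dropping the square in (A1) and integrating the $h'$ term of $\mathcal B_0$ by parts, we obtain

$$\mathcal B\ge\frac18f(0)^2+\int_0^1\big(V^2\Sigma\,\dot f^2+\mathcal U f^2\big)dN, \tag{B1}$$

where

$$\Sigma=s_2+\frac\epsilon{20}N^2VP_1,\qquad\mathcal U=\frac{N(47-187N+144N^2)}{20}+\frac{2N^3}{5V}+\frac\epsilon{10}VP_2.$$

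The right side of (B1) is affine in $\epsilon$. It is enough to show that it is positive at $\epsilon=0$ and at $\epsilon=1/2$.

For any polynomial $j(N)$, it equals

$$\big(\tfrac18-j(0)\big)f(0)^2+\int_0^1\big(V^2\Sigma\dot f^2-2Vjf\dot f+\Pi f^2\big)dN,\qquad\Pi=\mathcal U-\frac{d(Vj)}{dN}.$$

Positivity follows if $j(0)\le1/8$ and $\Pi>j^2/\Sigma$. We choose

$$j=\tfrac1{10}(1-6N^3)\quad(\epsilon=0),\qquad j=\tfrac18(1+5N-16N^2+6N^3)\quad(\epsilon=\tfrac12).$$

What remains is a comparison of explicit rational functions of $N$. The tables divide $[0,1)$ into consecutive intervals and give a constant $m$ with $\Pi>m>j^2/\Sigma$ on each.

For $\epsilon=0$:

| Right endpoint | .10 | .40 | .50 | .68 | .75 | .84 | .94 | 1 |
|---|---|---|---|---|---|---|---|---|
| $m$ | .05 | .18 | .08 | .04 | .10 | .30 | 1 | 2.6 |

For $\epsilon=1/2$:

| Right endpoint | .32 | .36 | .40 | .455 | .63 | .66 | .70 | .75 | .82 | .91 | 1 |
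|---|---|---|---|---|---|---|---|---|---|---|---|
| $m$ | .30 | .24 | .17 | .10 | .035 | .06 | .092 | .16 | .30 | .70 | 2.6 |

The entries are checked at the endpoints and at two interior extrema. The interior minimum of $\Pi$ exceeds $0.044$ in the first case (near $N=0.59$) and $0.0355$ in the second (near $N=0.57$). The interior maximum of $j^2/\Sigma$ is below $0.178$ in the first case (near $N=0.30$) and $0.298$ in the second (near $N=0.26$). Thus $\mathcal B>0$ for every $u\ne0$.
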